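# Exact growth rate and stationary fractions in heterogeneous mean-field growth with temporal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiplicative growth on $N$ sites with quenched growth rates, white noise and mean-field redistribution. The growth rate of the partially localized phase was an open question, because the self-averaging assumption used to estimate it fails there. We prove that the self-averaging value is exact as $N\to\infty$, both for white noise and for stochastic resetting. For white noise we also obtain the joint law of all macroscopic fractions: they are Poisson–Dirichlet weights multiplied by independent factors with an explicit density. We locate the boundary of the localized phase, which differs from a recently proposed line, and show that in the partially localized regime the optimal redistribution rate is of order $1/\ln N$.

## Introduction

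A population that grows multiplicatively on many sites tends to concentrate on a few of them, and redistribution works against this. In the mean-field model of Bouchaud and Mézard [3], the sites are equivalent and no concentration occurs. Bernard, Bouchaud and Le Doussal [2] gave each site its own quenched growth rate and predicted three phases: delocalized (I), localized (II) and partially localized (III). Their calculation replaces the total population by a pure exponential. This self-averaging assumption fails in phases II and III, where single sites hold finite fractions of the total.

Later work proposed corrections. Bernard's thesis [1] argues that the fluctuations modify the growth rate in phase III, and derives a shifted II–III boundary. It leaves open the true growth rate and the scaling of the optimal redistribution rate. For the model with resetting, Bernard, Del Vecchio Del Vecchio, Bouchaud and Le Doussal [4] propose a correction to the growth rate involving a diffusion constant that must be measured numerically.

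Here we settle these questions at large $N$, and we determine the stationary state beyond self-averaging. The main idea is that the self-averaging solution bounds the true one whenever the total population sets a record. Poisson–Dirichlet limits are known for Brownian particles interacting through their ranks [6], and Poisson limits for polymers on the complete graph with stable weights [7]. Neither model has quenched rates.

Sections 1 and 2 give the model and the results. Section 3 sets up the comparison, which yields the growth rate in Section 4. Sections 5–7 treat the fractions, and Section 8 treats resetting.

## 1. Model

The populations obey the Itô equations
$$dx_i=(m_i-\varphi)x_i\,dt+\frac{\varphi}{N}X\,dt+\sigma x_i\,dB_i,\qquad X=\sum_{j=1}^Nx_j, \tag{1}$$
with independent Brownian motions $B_i$ and $\varphi,\sigma>0$. We write
$$p_i=\frac{x_i}{X},\quad Y_q=\sum_ip_i^q,\quad D=\frac{\sigma^2}{2},\quad A=\frac{\varphi}{D},\quad \ell=\ln N,\quad u_i=\frac{\ln i}{\ell}.$$

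The rates belong to the generalized-Gaussian family of [1,2], with density proportional to $\exp(-\ell|m/\Sigma_0|^{2b})$, $b>0$. As in [1], they are the quantiles of this law, $P(m>m_i)=i/(N+1)$. We call $i$ the rank of the site.

We use only the following properties (Appendix A). The rates satisfy $|m_i|\le M$ and $N^{-1}\sum_i|m_i|\to0$. With $m(u)=\Sigma_0(1-u)^{1/2b}$, and uniformly in $i\le N^{1-\delta}$ for any $\delta>0$,
$$m_i=m(u_i)+O(\ln\ell/\ell),\qquad m_1-m_i=(1+o(1))\,[m(0)-m(u_i)]. \tag{2}$$

At fixed $N$, the fractions form an ergodic diffusion with a unique stationary law, and $t^{-1}\ln X(t)$ converges almost surely to a constant $\gamma_N$ [5]. We work with the stationary process, defined for all real times, and let $N\to\infty$.

Constants $c,C$ do not depend on $N$. "Whp" means with probability tending to one, and $o_P$ refers to convergence in probability. We denote by $G_\mu$ a Gamma variable of shape $\mu$.

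## 2. Main results

Let
$$f(u)=m(u)-D(1-u),\qquad f_\star=\max_{0\le u\le1}f(u).$$
Phase I is the region $\varphi\ge f_\star$. For $\varphi<f_\star$ the maximizer $u^\star$ is unique, and there are two cases.

- **Phase II**, $\sigma^2<\Sigma_0/b$. Here $u^\star=0$ and $f_\star=\Sigma_0-D$.
- **Phase III**, $\sigma^2>\Sigma_0/b$, which requires $b>1/2$. Here $1-u^\star=(\Sigma_0/b\sigma^2)^{2b/(2b-1)}$ and $f_\star=(2b-1)D(1-u^\star)$.

**Result 1 (growth rate).** For all parameters,
$$\gamma_N\to\gamma=\max(0,f_\star-\varphi). \tag{3}$$
For $\varphi<f_\star$, the error is $O(\ln\ln N/\ln N)$.

This is the value estimated in [1,2]. For Gaussian rates in phase III, it equals $\Sigma_0^2/2\sigma^2-\varphi$.

To describe the fractions, let $(\zeta_j)$ be a Poisson process of intensity $u\zeta^{-1-u}d\zeta$ on $(0,\infty)$, with $0<u<1$. The ordered weights $\pi_j=\zeta_j/\sum_k\zeta_k$ have the Poisson–Dirichlet law PD$(u)$. For $u=0$ we set $\pi=(1,0,0,\dots)$.

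**Result 2 (law of the fractions).** In phases II and III, the largest fractions converge jointly in law to the largest terms of $(\pi_jw_j)$. Here $\pi$ is PD$(u^\star)$, and the $w_j\in(0,1)$ are i.i.d., independent of $\pi$, with density
$$\boxed{\,P(w)\propto w^{\gamma/D-1}\,(1-w)^{-1-u^\star-\gamma/D}\,\exp\Big(-\frac{A}{1-w}\Big)\,} \tag{4}$$

In particular, for $q>1$,
$$E\,Y_q\to\frac{\Gamma(q-u^\star)}{\Gamma(q)\Gamma(1-u^\star)}\,E\,w^q .$$
For $u^\star=0$, Eq. (4) reduces to the law of $p_{\max}$ obtained heuristically in [1].

**Result 3 (the II–III boundary).** Throughout phase II, the rank of the most populated site is tight as $N\to\infty$. In phase III, the site with the $j$-th largest fraction has rank $N^{u^\star+o_P(1)}$, for every fixed $j$.

The boundary is therefore $\sigma^2=\Sigma_0/b$, independently of $\varphi$. The adjusted line of [1] depends on $\varphi$ and tends to $\sigma^2=\Sigma_0/2b$ as $\varphi\to0$. It does not describe the limit $N\to\infty$.

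**Result 4 (optimal redistribution).** Let $b>1/2$ and $\sigma^2>\Sigma_0/b$. For large $N$, the function $\varphi\mapsto\gamma_N$ attains its maximum, and every maximizer satisfies
$$(1-o(1))\,\frac{\sigma^2u^\star}{2\ln N}\le\varphi_N^\star\le\frac{C}{\ln N}.$$

**Result 5 (resetting).** Take $\sigma=0$ and rates $m_0+m_i$, and reset each site independently to $x_0>0$ at rate $r>0$, as in [4]. Almost surely, the upper and lower limits of $t^{-1}\ln X(t)$ lie within $o(1)$ of
$$\gamma_r=\max\Big\{0,\ m_0-r,\ m_0-\varphi+\sup_{0<u<1}\Big[m(u)-\frac ru\Big]\Big\}.$$

This is again the self-averaging value. The fluctuation correction proposed in [4] thus cannot survive at large $N$.

## 3. Comparison with the self-averaging solution

**Basic identities.** Itô's formula gives
$$d\ln X=\Big(\sum_im_ip_i-DY_2\Big)dt+\sigma\sum_ip_i\,dB_i. \tag{5}$$
The drift is bounded, and the quadratic variation is at most $\sigma^2$ per unit time. We use three consequences:

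- $E\ln[X(t)/X(0)]=\gamma_Nt$.
- The oscillation $O_k$ of $\ln X$ on $[k,k+1]$ has Gaussian tails, uniformly in $N$ and $\varphi$.
- On an interval of length $t$, the oscillation is at most $Ct$ plus a term of $L^2$ norm $C\sqrt t$.

With $\psi_i(s,t)=\exp[(m_i-\varphi-D)(t-s)+\sigma(B_i(t)-B_i(s))]$, Eq. (1) integrates to
$$x_i(t)=x_i(s)\psi_i(s,t)+\frac\varphi N\int_s^tX(v)\psi_i(v,t)\,dv. \tag{6}$$

For a trial growth rate $g$, the self-averaging solution of [1,2] consists of the independent stationary processes
$$z_i^g(t)=\frac\varphi N\int_{-\infty}^te^{-g(t-s)}\psi_i(s,t)\,ds,\qquad \mu_i(g)=1+\frac{g+\varphi-m_i}{D}.$$
Dufresne's identity [8] states that $\int_0^\infty e^{\sigma B(s)-D\mu s}ds$ has the law of $1/(DG_\mu)$ for $\mu>0$. Hence $z_i^g$ is distributed as $A/(NG_{\mu_i})$ if $\mu_i>0$. It is infinite otherwise.

We write $S^g=\sum_iz_i^g$, and $S^g_{\mathcal A}$, $X_{\mathcal A}$ for sums restricted to a set $\mathcal A$ of sites.

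Letting $s\to-\infty$ in (6) gives the pathwise implication
$$X(s)\le a\,e^{-g(t-s)}\ \text{ for all }s\le t\quad\Longrightarrow\quad x_i(t)\le a\,z_i^g(t). \tag{7}$$
Indeed, the first term of (6) vanishes in the limit when $\mu_i>0$, and the statement is trivial otherwise. Since that term is positive, (7) also holds with both inequalities reversed.

**Record times.** For bounded $g$,
$$g-C\,P\Big(\inf_{[0,1]}S^g\le1\Big)^{1/2}\le\gamma_N\le g+C\,P\Big(\sup_{[0,1]}S^g\ge1\Big)^{1/2}. \tag{8}$$

*Proof.* Suppose $\gamma_N>g$. Then $\rho(t)=\sup_{s\le t}[\ln X(s)-gs]$ is finite, has stationary increments, and grows at rate $\gamma_N-g$. We have $0\le\rho(1)-\rho(0)\le O_0+|g|$, so the ergodic theorem gives $E[\rho(1)-\rho(0)]=\gamma_N-g$.

If $\rho(1)>\rho(0)$, some $t\in[0,1]$ is a record time. At that time (7) applies with $a=X(t)$, and summing over $i$ gives $S^g(t)\ge1$. The Cauchy–Schwarz inequality yields the upper bound. For $\gamma_N<g$, the same argument with the running infimum yields the lower bound. ∎

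**Bounds at a fixed time.** For $y\le1$ one has $P(G_\mu\le y)\le2y^\mu$, and also $P(G_\mu\le y)\ge cy^\mu$ if $\mu\le2$. Put $y=A/(N\epsilon)\le1$ and $\theta_i=\min(\mu_i,1)>0$. Then
$$E\min(1,z_i^g/\epsilon)=\int_0^1P(G_{\mu_i}\le y/v)\,dv\le y+2y^{\theta_i}\ln(1/y),$$
and therefore
$$P(S^g_{\mathcal A}\ge\epsilon)\le2\ln(e/y)\sum_{i\in\mathcal A}y^{\theta_i}. \tag{9}$$

We split the sites into the candidates $\mathcal C=\{i\le N^{1-\delta}\}$ and the bulk $\mathcal B=\{i>N^{1-\delta}\}$. Suppose that $\mathcal A\subset\mathcal C$ and that $\mu_i\ge u_i+\eta$ on $\mathcal A$, for a fixed $\eta>0$. Since $N^{-u_i}=1/i$, Eq. (9) gives, for some $c>0$,
$$P(S^g_{\mathcal A}\ge N^{-c})\le N^{-c}. \tag{10}$$

For the bulk, let $g+\varphi>0$ and take $\delta$ so small that $m_i\le(g+\varphi)/2$ on $\mathcal B$. Then $Ez_i^g=\varphi/[N(g+\varphi-m_i)]$, and the $Nz_i^g$ have bounded moments of some order $q\in(1,2]$. For independent centered variables, $E|\sum\xi_i|^q\le2\sum E|\xi_i|^q$ [9]. Hence, for fixed $\epsilon>0$ and large $N$,
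$$P\Big(\Big|S^g_{\mathcal B}-\frac{\varphi}{g+\varphi}\Big|>\epsilon\Big)\le CN^{1-q}. \tag{11}$$

**Bounds on a time window.** Cut $[-\ell^2,1]$ into cells of length about $\ell^{-2}$. Outside an event of probability $1/N$, every $B_i$ oscillates by less than $\ell^{-1/4}$ on every cell. For $t'\ge t$ we have $z_i^g(t')\ge z_i^g(t)e^{-g(t'-t)}\psi_i(t,t')$. Thus, on each cell $[t_-,t_+]$,
$$(1-o(1))\,z_i^g(t_-)\le z_i^g(t)\le(1+o(1))\,z_i^g(t_+).$$
Every fixed-time bound on a sum of the $z_i^g$ therefore extends to the whole window. The threshold changes by a factor $1+o(1)$, and a failure probability $P$ becomes $C\ell^4P+1/N$.

## 4. Growth rate and optimal redistribution

### 4.1 Growth rate

To include small values of $\varphi$, define
$$\beta=\frac{\ell}{\ln(N/\varphi)},\qquad f_\star(\beta)=\max_u\,[m(u)-D+D\beta u].$$
Fix $0<\varphi_0<f_\star$, and choose $\kappa\in(0,1)$ with $f_\star(1/(1+\kappa))>\varphi_0$. We show that, uniformly in $N^{-\kappa}\le\varphi\le\varphi_0$,
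$$\gamma_N+\varphi=f_\star(\beta)+O(\ln\ell/\ell). \tag{12}$$
For fixed $\varphi$ we have $\beta=1+O(1/\ell)$, so this gives Result 1 for $\varphi<f_\star$.

**Upper bound.** Take $g+\varphi=f_\star(\beta)+k\ln\ell/\ell$. By (2), $\mu_i\ge\beta u_i+k'\ln\ell/\ell$ on $\mathcal C$, where $k'$ can be made arbitrarily large by increasing $k$. Since $(\varphi/N)^{\beta u_i}=1/i$ and $\beta\le2$, Eq. (9) gives
$$P(S^g_{\mathcal C}\ge\epsilon)\le C\ell^{2-k'/2}.$$
The ratio $\varphi/(g+\varphi)$ stays below $1-4\epsilon$ for some $\epsilon>0$, so (11) controls the bulk. Hence $P(\sup_{[0,1]}S^g\ge1)\le C\ell^{6-k'/2}$. For large $k$, Eq. (8) gives $\gamma_N\le g+1/\ell$.

**Lower bound.** Take $g+\varphi=f_\star(\beta)-k\ln\ell/\ell$, and let $u$ be a maximizer in $f_\star(\beta)$. It stays away from $1$, because $f_\star(\beta)>\varphi_0$. All sites $i\le N^u$ satisfy $\mu_i\le\beta u-k'\ln\ell/\ell$.

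If this bound is not positive, $S^g$ is infinite. Otherwise each of these sites has $z_i^g\ge2$ with probability at least $cN^{-u}\ell^{k'/2}$. By independence, $P(S^g<2)\le\exp(-c\ell^{k'/2})$. In both cases (8) gives $\gamma_N\ge g-1/\ell$, which proves (12).

**Phase I.** For $\varphi\ge f_\star$, the upper bound above applies to any fixed $g>0$. For $-\varphi<g<0$, Eq. (11) shows that the bulk alone makes $S^g$ larger than one. Thus (8) gives $\gamma_N\to0$, which completes Result 1.

### 4.2 Optimal redistribution

Iterating (6) from a fixed initial condition expresses $e^{\varphi t}X(t)$ as a power series in $\varphi$ with nonnegative coefficients. Therefore $\Lambda(s)=\gamma_N+\varphi$ is convex and nondecreasing in $s=\ln\varphi$. Under the assumptions of Result 4, $f_\star(\beta)$ has derivative $Du^\star>0$ at $\beta=1$.

We first locate the maximum. By (12), the choice $\varphi=1/\ell$ achieves $f_\star-O(\ln\ell/\ell)$. The following ranges do worse by a constant.

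- For $\varphi\le N^{-\kappa'}$ with $0<\kappa'<\kappa$, monotonicity gives $\gamma_N\le f_\star(1/(1+\kappa'))+o(1)$.
- For $\varphi_0\le\varphi\le2M$, monotonicity makes the convergence (3) uniform, so $\gamma_N\le f_\star-\varphi_0+o(1)$.
- For $\varphi\ge2M$, Jensen's inequality bounds $\gamma_N$ by the top eigenvalue of the noiseless problem, $\max_{|v|=1}[\sum_im_iv_i^2-\varphi|v_\perp|^2]$. Here $v_\perp$ is the component orthogonal to constants. This eigenvalue is at most $2N^{-1}\sum_i|m_i|\to0$.

A maximizer thus exists, and by (12) it satisfies $N^{-o(1)}\le\varphi^\star_N\le C\ln\ell/\ell$. At $s^\star=\ln\varphi_N^\star$, maximality and convexity together force $\Lambda'(s^\star)=\varphi_N^\star$.

We bound this derivative by two chords, using (12). The chord from $s^\star$ to $\ln\varphi_0$ has slope at most
$$\frac{C(\ln\ell+|s^\star|)}{\ell\,|s^\star|}\le\frac C\ell .$$
The chord from $s^\star-\kappa'\ell$ to $s^\star$ has slope
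$$\frac{f_\star(1)-f_\star(1/(1+\kappa'))+o(1)}{\kappa'\ell}.$$
Letting $\kappa'\to0$ after $N\to\infty$ proves Result 4.

## 5. Partially localized phase

In Sections 5–7 the parameters are fixed and we write $u=u^\star$, so that
$$m(u)-\varphi-D=\gamma-Du.$$
We choose $\delta<1-u$ so small that $m_i\le\varphi/2$ on $\mathcal B$. Sections 5 and 6 establish, in phases III and II respectively, the following property.

**(P)** The ordered weights $x_i/X_{\mathcal C}$, $i\in\mathcal C$, converge in law to PD$(u)$. For each $j$, the rate of the site with the $j$-th largest weight tends in probability to $m(u)$, whenever that weight has a nonzero limit.

### 5.1 Absence of oscillations on the scale $\ln N$

Fix $\tau>0$. Among the sites $i\le N^u$, select the one that maximizes $B_i(\tau\ell)-B_i(1)$. This maximum is $(\sqrt{2u\tau}+o_P(1))\ell$. The selected site has $m_i\ge m(u)-o(1)$, and (6) gives $x_i(1)\ge N^{-1-o_P(1)}X(0)$. Hence
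$$\frac1\ell\ln\frac{X_{\mathcal C}(\tau\ell)}{X(0)}-\gamma\tau\ \ge\ -\big(1-\sqrt{Du\tau}\big)^2-o_P(1). \tag{13}$$

Let $\Delta(\tau)=\ell^{-1}\ln[X(\tau\ell)/X(0)]-\gamma\tau$. It is bounded in $L^2$, and its mean tends to zero by Result 1. Together with (13), this gives
$$d(\tau):=\limsup_NE|\Delta(\tau)|\le2\big(1-\sqrt{Du\tau}\big)^2 .$$
The right side has a double zero at $\tau^\star=1/(Du)$. By stationarity, $d$ is subadditive, and
$$d(\epsilon)\le d(\tau^\star+\epsilon)+d(\tau^\star)\le C\epsilon^2.$$
Therefore $d(\tau)\le n\,d(\tau/n)\to0$ as $n\to\infty$.

The oscillation bound following (5) makes this uniform in time. For every fixed $T$,
$$X(t)=X(0)\,e^{\gamma t}N^{o_P(1)}\ \text{ uniformly in }|t|\le T\ell,\qquad X_{\mathcal C}\ge N^{-o_P(1)}X. \tag{14}$$
The second statement is (13) at $\tau=\tau^\star$.

### 5.2 Selection of the ranks

Take $g=\gamma$ and drop the superscript. All the $\mu_i$ lie in a compact subset of $(0,\infty)$, because $\mu_1\to[f_\star-f(0)]/D>0$. Hence $N^{-2}\le z_i\le N^C$ for all $i$, whp, at any given time.

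Apply (6), and its analogue for $z_i$, between the times $-T\ell$ and $0$. Whp,
$$\max_i\,e^{-\gamma T\ell}\psi_i(-T\ell,0)\le N^{-D\mu_1T+2\sigma\sqrt T},$$
so both initial terms are negligible for large $T$. By (14), the two integrals agree up to a factor $N^{o_P(1)}$. Thus
$$p_i=z_i\,N^{o_P(1)}\quad\text{uniformly in }i. \tag{15}$$

On $\mathcal C$ we have $\mu_i-u_i=[f_\star-f(u_i)]/D+o(1)$. By (10), (14) and (15), the sites with $|u_i-u|>\eta$ carry a vanishing part of $X_{\mathcal C}$, for each $\eta>0$. We can therefore choose $\eta_N\to0$ such that
$$\mathcal C^\star=\{i:|u_i-u|\le\eta_N\}$$
carries a part $1-o_P(1)$ of $X_{\mathcal C}$.

This set has $N^{u+o(1)}$ sites, all with $\mu_i=u+o(1)$. For small $\epsilon>0$, it follows that $\max_{\mathcal C^\star}z_i\le N^\epsilon$ whp, and that $E\sum_{\mathcal C^\star}z_i^{u-\epsilon}\le N^{\epsilon+o(1)}$. Hence
$$\sum_{i\in\mathcal C^\star}p_i^u\le N^{o_P(1)}. \tag{16}$$

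### 5.3 Poisson statistics

We now show that Gaussian smoothing produces an exponential intensity. This idea comes from the work of Ruzmaikina and Aizenman on competing particles [10].

Let $L=\delta\ell/(2M)$. Consider the integral term of (6) over $[-L,0]$, summed over $\mathcal C$. Since $E\psi_i\le e^{ML}$ on this interval, it is at most $N^{-\delta/2+o_P(1)}X(0)$, which is negligible by (14). It thus suffices to study
$$v_i=\ln\big[p_i(-L)\psi_i(-L,0)\big]-\gamma L,\qquad i\in\mathcal C^\star,$$
and we know that $\sum_ie^{v_i}\ge N^{-o_P(1)}$.

Given the past at time $-L$, the $v_i$ are independent Gaussians of variance $s=\sigma^2L$. Their means are $y_i=\ln p_i(-L)-DuL+o(\ell)$. Completing the square, the sum of their densities is
$$n(v)=e^{-uv}\sum_ic_i\,e^{-(v-y_i-us)^2/2s},\qquad c_i=\frac{e^{uy_i+u^2s/2}}{\sqrt{2\pi s}}.$$
By (16), $F:=\sum_ic_i\le N^{o_P(1)}$. Define $\omega\ge0$ by
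$$n(v)=F\,e^{-uv-\omega(v)^2}.$$
This function is Lipschitz with constant $(2s)^{-1/2}$ (Appendix A).

Fix a small $\epsilon>0$. A first-moment bound shows that, whp, no $v_i$ exceeds $\epsilon\ell$, and those below $-\epsilon\ell$ contribute at most $N^{-(1-u)\epsilon/2}$ to $\sum_ie^{v_i}$. Some $v_i$ must therefore lie in $[-\epsilon\ell,\epsilon\ell]$ whp. This forces $\int_{-\epsilon\ell}^{\epsilon\ell}n\ge1/2$ whp.

At a point $v_0$ of this interval where $n(v_0)\ge1/(4\epsilon\ell)$, we get $\ln F\ge-\epsilon\ell$ and $\omega(v_0)^2\le2\epsilon\ell$. Since $\epsilon$ is arbitrary and $s$ is proportional to $\ell$, the Lipschitz bound gives
$$\ln F=o_P(\ell),\qquad \omega(0)=o_P(\sqrt\ell).$$

For every small $\epsilon$, it follows that whp $n(-\epsilon\ell)>u$, while $n(v)<u$ for $v\ge\epsilon\ell$. The largest solution $a$ of $n(a)=u$ is thus $o_P(\ell)$, and $\omega(a)=o_P(\sqrt\ell)$. Using the Lipschitz bound once more,
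$$n(a+v)\to ue^{-uv}\ \text{ locally uniformly},\qquad n(a+v)\le u\,e^{-uv+o_P(1)|v|}\ \text{ for all }v. \tag{17}$$

Each individual density is bounded by $(2\pi s)^{-1/2}\to0$. The Poisson limit theorem for independent rare events then shows that the points $e^{v_i-a}$ converge to the process $(\zeta_j)$. The second bound in (17) controls both tails, since $0<u<1$, so the sum of the points converges as well. This proves (P) in phase III.

## 6. Localized phase

In phase II the relevant time scale is $\ell^2$. Write $X_K=\sum_{i\le K}x_i$ and $\mathcal C_K=\{K<i\le N^{1-\delta}\}$. For $\lambda\ge1$, set
$$\gamma^{(1)}=m_1-\varphi-D,\qquad g_\lambda=\gamma^{(1)}-\lambda/\ell.$$

The function $f$ is either concave with $f'(0)<0$, or convex with $f(1)<f(0)$. In both cases $f(0)-f(v)\ge cv$ on $[0,1]$. By (2), there is an $\eta>0$ such that $m_1-m_i\ge D(1+3\eta)u_i$ on $\mathcal C$. Hence $\mu_i(g_\lambda)\ge(1+2\eta)u_i$ on $\mathcal C_K$, once $K$ is large enough depending on $\lambda$.

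### 6.1 Sites of large rank

There is a $c>0$ such that, for every fixed $\lambda$,
$$\lim_{K\to\infty}\limsup_N\,P\Big(\sup_{[-\ell^2,0]}S^{g_\lambda}_{\mathcal C_K}>N^{-c}\Big)=0. \tag{18}$$

*Proof.* Choose $\delta'>0$ with $\alpha:=(1+\eta)(1-3\delta')>1$. The ranks above $N^{\delta'}$ are covered by (10), extended to the window.

For $K<i\le N^{\delta'}$, put $\theta=(1+\eta)u_i$ and
$$V_i(t)=\sup_{s\le t}\big[\sigma(B_i(t)-B_i(s))-D\theta(t-s)\big].$$
Then $z_i^{g_\lambda}(t)\le C\ell N^{-1}e^{V_i(t)}$. Appendix A gives
$$P\Big(\sup_{[-\ell^2,0]}V_i>(1-3\delta')\ell\Big)\le C(\ln i)^2\,i^{-\alpha},$$
which is summable in $i$. If none of these events occurs, these sites contribute at most $C\ell N^{-2\delta'}$. ∎

### 6.2 Tightness of the dominant rank

Define
$$H_\lambda=\sup_{s\le0}\Big[\ln\frac{X(s)}{X(0)}-g_\lambda s\Big]\ge0.$$
It is nonincreasing in $\lambda$.

We first check that $EH_1\le C\ell$. For each $k\ge0$, bound $X(0)\ge x_1(0)$ from below by the part of the integral (6) over $[-k-1,-k]$. This gives
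$$H_1\le\ell+C+\sup_{k\ge0}\Big[O_{-k-1}-\frac{k}{2\ell}\Big]+\sup_{v\le0}\Big[\sigma(B_1(v)-B_1(0))-\frac{|v|}{2\ell}\Big].$$
The two suprema have means $O(\ln\ell)$ and $\sigma^2\ell$.

We claim that for each $\epsilon>0$ there is a $K$ with
$$\limsup_NP(X_{\mathcal C_K}>\epsilon X_K)\le\epsilon. \tag{19}$$
Suppose not. By monotonicity in $K$, there is a subsequence along which, for each fixed $K$, this probability eventually exceeds $\epsilon$. Extract further so that $EH_\lambda/\ell$ converges for every integer $\lambda$. The limits are nonincreasing and nonnegative, so they converge as $\lambda\to\infty$.

With $c$ as in (18), we make three choices in turn. Each discards an event of probability at most $\epsilon/4$.

1. Choose $\lambda'$ so that, for any given integer $\lambda>\lambda'$, we have $H_{\lambda'}-H_\lambda\le c\ell/4$ outside such an event. This is possible by Markov's inequality.
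2. Choose $K$ so that $S^{g_{\lambda'}}_{\mathcal C_K}\le N^{-c}$ on $[-\ell^2,0]$.
3. Choose $\lambda$ so large that $t_\lambda=c\ell^2/[4(\lambda-\lambda')]\le\ell^2$, and that $\psi_i(s,0)\ge N^{-c/4}e^{\gamma^{(1)}|s|}$ for all $i\le K$ and $-t_\lambda\le s\le0$. This is possible because $m_1-m_K=O(1/\ell)$.

Let $s^\star$ realize the supremum in $H_\lambda$. Since $H_\lambda\le H_{\lambda'}-(\lambda-\lambda')|s^\star|/\ell$, we have $|s^\star|\le t_\lambda$.

At time $s^\star$, Eq. (7) with $g_{\lambda'}$ gives
$$\frac{X_{\mathcal C_K}(s^\star)}{X(s^\star)}\le e^{H_{\lambda'}-H_\lambda}N^{-c}\le N^{-3c/4}.$$
Moreover, $s^\star$ is a record time for the rate $g_\lambda$, and hence also for the smaller rate $\gamma/2$. By (7) and (11), extended to the window, whp
$$\frac{X_{\mathcal B}(s^\star)}{X(s^\star)}\le S^{\gamma/2}_{\mathcal B}(s^\star)\le1-2c_1$$
for some $c_1>0$. Thus $X_K(s^\star)\ge c_1X(s^\star)$.

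The third choice propagates this bound to time $0$:
$$X_K(0)\ge c_1N^{-c/4}e^{H_\lambda}X(0).$$
On the other hand, (7) gives $X_{\mathcal C_K}(0)\le N^{-c}e^{H_{\lambda'}}X(0)$. Hence $X_{\mathcal C_K}/X_K\le N^{-c/2}/c_1$ outside an event of probability $3\epsilon/4+o(1)$. This contradiction proves (19).

### 6.3 A single dominant site

For fixed $K$, let $\tilde Y=\sum_{i\le K}x_i^2/X_K^2$. The drift of $\ln X_K$ is at least $m_K-\varphi-D\tilde Y$. Since $X_K/X$ is stationary, $X_K$ grows at the rate $\gamma_N$. Thus
$$\gamma_N\ge m_K-\varphi-D\,E\tilde Y.$$
Now $m_K\to\Sigma_0$ and $\gamma_N\to\Sigma_0-\varphi-D$, so $E\tilde Y\to1$. Together with (19), this proves (P) in phase II.

## 7. Distribution of the fractions

It remains to include the bulk, which holds a finite part of the population. We do so by evolving the stationary state for a time $T$, and letting $T\to\infty$ after $N\to\infty$.

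**Summing the redistributed population.** By the law of large numbers, $N^{-1}\sum_i\psi_i(s,t)\to e^{-\varphi(t-s)}$ in $L^1$, uniformly in $0\le s\le t\le T$. Also, $\sup_{[0,T]}X/X(0)$ is tight. Summing (6) over $i$ gives $X=J+U+\mathcal E$, with
$$J(t)=\sum_ix_i(0)\psi_i(0,t),\qquad U(t)=\varphi\int_0^tX(s)e^{-\varphi(t-s)}ds.$$
Both $\mathcal E(T)$ and $\int_0^T|\mathcal E|$ are $o_P(1)X(0)$. Since $\dot U=\varphi(X-U)=\varphi(J+\mathcal E)$, we obtain
$$X(T)=\sum_ix_i(0)Z_i+o_P(1)X(0),\qquad Z_i=\psi_i(0,T)+\varphi\int_0^T\psi_i(0,t)\,dt. \tag{20}$$
Likewise, (6) gives, uniformly in $i$,
$$x_i(T)=x_i(0)\psi_i(0,T)+O\big(N^{-1+o_P(1)}\big)X(0). \tag{21}$$

On the bulk, $m_i\le\varphi/2$ implies $EZ_i\le3$. The bulk part of (20) therefore has conditional mean at most $3X(0)$, for every $T$.

**The candidates.** Let $W=\sum_{\mathcal C}x_i(0)Z_i$. The $Z_i$ are independent of the past and have bounded means. By (P), $W/X_{\mathcal C}(0)$ and the ordered ratios $x_i(0)\psi_i(0,T)/W$ converge in law, respectively, to
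$$\sum_k\pi_k\hat Z_k\qquad\text{and}\qquad\Big(\frac{\pi_jR_j(T)}{\sum_k\pi_k\hat Z_k}\Big)_j . \tag{22}$$
Here $(R_j,\hat Z_j)$ are independent copies of
$$R(t)=e^{(\gamma-Du)t+\sigma B(t)},\qquad \hat Z=R(T)+\varphi\int_0^TR=R(T)(1+\varphi I_T).$$

For $u>0$ we use a standard property of marked Poisson processes [11, Ch. 2]. If $E\hat Z^u<\infty$, multiplying each $\zeta_j$ by its mark $\hat Z_j$ gives the same process scaled by $(E\hat Z^u)^{1/u}$. The marks remain independent, with their law biased by $\hat Z^u$. The second family in (22) is therefore distributed as $(\pi_jw_j^{T})$, where $w^T=1/(1+\varphi I_T)$ is sampled with the bias $R(T)^u(w^T)^{-u}$. For $u=0$ the same statement holds trivially.

We have $ER(T)^u=e^{u\gamma T}$, and the bias $R(T)^u$ changes the drift of $\ln R$ to $\gamma+Du$. Under this bias, time reversal and Dufresne's identity give
$$I_T\overset{\rm law}{=}\int_0^Te^{\sigma B(s)-(\gamma+Du)s}ds\ \ \uparrow\ \ \frac{1}{DG},\qquad G=G_{u+\gamma/D}.$$
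Since $\gamma>0$, the moment $E(1+A/G)^u$ is finite. As $T\to\infty$, $w^T$ thus converges to $G/(G+A)$, biased by $w^{-u}$. A change of variables shows that this is the density (4).

The same computation gives $E\hat Z^u\le Ce^{u\gamma T}$. Hence $\sum_k\pi_k\hat Z_k\le e^{(\gamma+o_P(1))T}$ as $T\to\infty$. This bound is also immediate for $u=0$.

**Forgetting the initial bulk.** Let $\xi=T^{-1}\ln[X(T)/X(0)]$. By (20) and the last bound, $P(\xi>\gamma+\epsilon)$ vanishes in the double limit, for every $\epsilon>0$. But $\xi$ is bounded in $L^2$, and $E\xi=\gamma_N\to\gamma$. It follows that $\xi\to\gamma$ in probability, and so $X(0)/X(T)\to0$.

Equations (20) and (21) now give, in the double limit,
$$\frac{W}{X(T)}\to1,\qquad\max_{\mathcal B}p_i(T)\to0,\qquad\max_{\mathcal C}\Big|p_i(T)-\frac{x_i(0)\psi_i(0,T)}{W}\Big|\to0.$$
The law of $p(T)$ does not depend on $T$, which proves Result 2.

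The largest fractions are thus of order one and belong to sites of $\mathcal C$. Result 3 follows from Section 5.2 in phase III, and from (19) in phase II.

**A consistency check.** If the condensed sites have rate $m(u)$ and the bulk has rate zero, the average of (5) requires
$$\gamma=m(u)\,Ew-D(1-u)\,Ew^2 .$$
For the density (4), this is exactly the identity $\int_0^1[w(1-w)^2P(w)]'\,dw=0$.

## 8. Resetting

The record argument also proves Result 5. Let $\tau_i(t)$ be the time since the last reset of site $i$. In the stationary state it is exponential with rate $r$, and almost surely $\tau_i(t)=O(\ln t)$. The self-averaging solution is now
$$z_i(t)=\frac\varphi N\int_0^{\tau_i(t)}e^{a_is}ds,\qquad a_i=m_0+m_i-\varphi-g,\qquad S=\sum_iz_i.$$
For $a_i<r$, its mean is $\varphi/[N(r-a_i)]$. As in (11), if $g+\varphi+r>m_0$ and $\delta$ is small, $S_{\mathcal B}$ converges in probability to $\varphi/(g+\varphi+r-m_0)$.

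**Upper bound.** Let $g>\gamma_r$ and $\rho(t)=\sup_{0\le s\le t}[\ln X(s)-gs]$. Integrating the equation of each site from its last reset gives, as $t\to\infty$,
$$X(t)e^{-gt}\le e^{\rho(t)}[S(t)+o(1)].$$
The jumps of $e^\rho$ are at most $x_0e^{-gt}$, and they are summable because $g>0$. Between jumps, $\rho$ grows at a bounded rate, and at large times it grows only when $S\ge1-\epsilon$. The ergodic theorem gives
$$\limsup_t\,t^{-1}\ln X\le g+C\,P(S\ge1-\epsilon).$$

The limit of $S_{\mathcal B}$ is smaller than one, since $g>m_0-r$. On $\mathcal C$, the $a_i$ are bounded and satisfy $a_i\le r/u_i-\eta$ for some $\eta>0$. For small $\eta'<\delta$, the exponents $\theta_i=u_i+\eta'$ then satisfy $\theta_i\le1$ and $\theta_ia_i\le r-c$. Hence
$$P(S_{\mathcal C}\ge\epsilon)\le\sum_{\mathcal C}E(z_i/\epsilon)^{\theta_i}\le C\ell N^{-\eta'}.$$
For small $\epsilon$, we conclude that $P(S\ge1-\epsilon)\to0$.

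**Lower bound.** The growth rate is nonnegative, because $X(t)\ge x_0e^{-C\tau_1(t)}$. For the other two terms of $\gamma_r$, monotonicity allows us to set $x_0=0$.

Let $\rho$ now be the running infimum of $\ln X(t)-gt$. Once every site has been reset, $X(t)e^{-gt}\ge e^{\rho(t^-)}S(t)$. Between resets, $\rho$ therefore decreases only when $S\le1$, and at a bounded rate. At a reset of site $i$, it drops by at most $\ln^-(S-z_i)$, where $\ln^-y=\max(0,-\ln y)$. Thus
$$\liminf_t\,t^{-1}\ln X\ge g-C\,P(S\le1)-r\sum_iE\ln^-(S-z_i).$$
Each $\ln^-z_j$ has $L^2$ norm $O(\ell)$. By Cauchy–Schwarz, both error terms vanish as soon as $P(S-z_i\le1)\le\exp(-N^c)$ for all $i$. This holds in the two cases we need.

- If $g$ is slightly below $m_0-r$, the mean of $S_{\mathcal B}$ exceeds one. It still does after truncating the $\tau_j$ at a large constant, and Hoeffding's inequality applies.
- If $g<m_0-\varphi+m(u)-r/u$ for some $u\in(0,1)$, the sites $j\le N^u$ have $a_j\ge r/(u-\eta)$ for some $\eta>0$. Each of them has $z_j\ge2$ with probability at least $cN^{\eta-u}$, independently.

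Letting $g\to\gamma_r$ proves Result 5.

## 9. Discussion

The total population does fluctuate in phase III, and these fluctuations shape the law (4). However, a site needs a time of order $\ln N$ to rise from the bulk, and over that time the fluctuations of $\ln X$ are $o(\ln N)$. This is why the self-averaging growth rate is exact. The law itself has a simple reading. Each condensed site, together with the population it has handed to the bulk, holds a Poisson–Dirichlet weight $\pi_j$, and the site keeps the part $w_j$.

Our error bounds decay only logarithmically. The corrections proposed in [1,4] may therefore still be useful at the sizes reached in simulations. Also, Eq. (15) concerns typical configurations, and does not determine the averaged tail of an individual $p_i$.

Some questions remain. Results 2 and 3 exclude the critical line $\sigma^2=\Sigma_0/b$. We expect the lower bound in Result 4 to be sharp, but we have proved only the order of the upper bound. For resetting, we have obtained the growth rate and not the law of the fractions.

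## Appendix A. Technical details

**Quantiles.** For $i\le N/2$, we have $m_i=\Sigma_0(y_i/\ell)^{1/2b}$, where $Q(y_i)=i/(N+1)$ and $Q(y)=\frac12P(G_{1/2b}>y)$. At large $y$, $\ln Q=-y+O(\ln y)$ and $-Q'/Q\to1$. Uniformly in $i\le N^{1-\delta}$, this gives
$$y_i=\ln(N/i)+O(\ln\ell),\qquad y_1-y_i=(1+o(1))\ln i,$$
and (2) follows. The rates are symmetric about zero, and all but an arbitrarily small proportion of them are $O(\ell^{-1/2b})$. This gives the other two properties.

**Lipschitz bound on $\omega$.** This is a one-dimensional form of Hamilton's gradient estimate [12]. Put $d_i=v-y_i-us$, and let $E_v$ denote the average over $i$ with weights proportional to $c_ie^{-d_i^2/2s}$. Then
$$(\omega^2)'=\frac{E_vd_i}{s},\qquad E_v\,e^{d_i^2/2s}=e^{\omega^2}.$$
Jensen's inequality gives $E_vd_i^2\le2s\omega^2$. Hence $|(\omega^2)'|\le\omega\sqrt{2/s}$, which is the claim.

**Reflected Brownian motion.** The process $V_i$ of Section 6.1 is a stationary reflected Brownian motion with drift $-D\theta$. Its marginal is exponential with rate $\theta$, and its local time $\mathcal L$ at zero grows at mean rate $D\theta$. By Itô's formula, $e^{\theta V_i}-\theta\mathcal L$ is a local martingale. We stop it at level $y$, on the event that $V_i$ starts below $y$. For a window of length $t$, this gives
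$$P(\sup V_i>y)\le(1+\theta y+D\theta^2t)\,e^{-\theta y}.$$
Section 6.1 uses this with $t=\ell^2$ and $y=(1-3\delta')\ell$.
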